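\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{The twisted normal bundle of a general curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the cohomology of the twisted normal bundle $N_C(-1)$ of a general Brill--Noether curve $C\subseteq \PP^r$ of degree $d$ and genus $g$, for $r\geq 5$ and all but finitely many triples $(d,g,r)$. For every $r\geq 6$, this decides exactly when the hyperplane section of $C$ is a general set of points: the condition is $2d\geq (r-3)g+4$, with six exceptions. We also obtain the sharp range of interpolation for $N_C(-1)$ and the maximal rank of the associated Gaussian map, again outside finitely many cases.
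\end{abstract}

\maketitle

\section{Introduction}

Two classical questions about a curve $C\subseteq \PP^r$ are whether its hyperplane section can be moved to a general set of points, and whether $C$ is itself a hyperplane section of a surface other than a cone. Both are governed by the twisted normal bundle $N_C(-1)$. The purpose of this paper is to compute the cohomology of this bundle when $C$ is general.

We work over $\mathbb C$. When $\rho(g,r,d)=g-(r+1)(g-d+r)\geq 0$, the space of stable maps of degree $d$ and genus $g$ to $\PP^r$ has a unique component which dominates $\mathcal M_g$ and whose general member is nondegenerate. Its points are called \emph{Brill--Noether (BN) curves}. The sections of $N_C(-1)$ are the first order deformations of $C$ that fix a hyperplane section. The automorphisms of $\PP^r$ fixing the hyperplane pointwise always provide $r+1$ of them, whereas Riemann--Roch gives
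\[
\chi\bigl(N_C(-1)\bigr)=r+1+\epsilon,\qquad \text{where}\qquad \epsilon:=2d-(r-3)g-4.
\]
One therefore expects that
\begin{equation}\label{eq:exp}
h^0\bigl(N_C(-1)\bigr)=r+1+\max\{\epsilon,0\},\qquad\text{equivalently}\qquad h^1\bigl(N_C(-1)\bigr)=\max\{-\epsilon,0\}.
\end{equation}

For $r\leq 4$ the situation is understood. Larson \cite{L1} showed that $H^1(N_C(-1))=0$ unless $(d,g,r)$ is $(6,4,3)$, $(8,5,4)$, $(9,6,4)$ or $(10,7,4)$. Interpolation for $N_C(-1)$ in these dimensions is treated in \cite{V}, \cite{LV1}, \cite{CJL}. For $r\geq 5$ the number $\epsilon$ takes both signs, and there are results on either side. For $\epsilon>0$, Larson \cite{L2} proved interpolation for $N_C(-1)$ when $(2r-3)d\geq (r-2)^2g+2r^2-3r+9$. This is an ingredient in his proof of the Maximal Rank Conjecture \cite{L3}. For $\epsilon\leq 0$, the equality \eqref{eq:exp} is a surjectivity statement for a Gaussian map \cite{W}. It is due to Ciliberto, Harris and Miranda \cite{CHM} for canonical curves of genus $10$ or at least $12$, and Lopez \cite{Lo} established it for linearly normal curves when $r$ is large. Finally, Stevens \cite{S} related the case $d=g+r$ to interpolation for canonical curves. Our main result covers the whole Brill--Noether range.

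\begin{thm}\label{thm:main}
Let $C\subseteq \PP^r$ be a general Brill--Noether curve of degree $d$ and genus $g$, where $r\geq 5$. Then \eqref{eq:exp} holds with finitely many exceptions $(d,g,r)$. More precisely:
\begin{enumerate}
\item[(i)] In the nonspecial range $d\geq g+r$, the exceptions are exactly
\begin{gather*}
(10,4,6),\ (11,4,7),\ (12,4,8),\ (13,4,9),\ (14,4,9),\ (14,4,10),\\
(12,6,6),\ (13,6,7),\ (14,6,7),\ (14,6,8).
\end{gather*}
\item[(ii)] In the special range $d<g+r$, every exception satisfies $r\leq 12$ and $g<7r^2(r+1)$.
\end{enumerate}
\end{thm}

The exceptions in (i) come from the quadric containing a canonical curve of genus $4$ and the del Pezzo surface containing a canonical curve of genus $6$. There are exceptions in (ii) as well, for instance canonical curves of genus $7$, $8$, $9$ and $11$, which lie on $K3$ surfaces. We do not determine their complete list. For $r\geq 6$ they play no role in the first question above, which is thus answered in full.

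\begin{thm}\label{thm:section}
For $r\geq 6$, the hyperplane section of a general Brill--Noether curve in $\PP^r$ is a general set of $d$ points if and only if $2d\geq (r-3)g+4$ and
\[
(d,g,r)\notin\bigl\{(10,4,6),\ (11,4,7),\ (12,4,8),\ (14,4,9),\ (12,6,6),\ (14,6,7)\bigr\}.
\]
For $r=5$ it is general if and only if $d\geq g+2$, with finitely many exceptions, all of them special.
\end{thm}

The proof of Theorem \ref{thm:main} has two parts. First we show that raising the degree by one, with $g$ and $r$ fixed, lowers $h^1(N_C(-1))$ by two until it vanishes. This reduces the problem to curves of small degree. In the nonspecial range these are handled by interchanging the roles of $\OO_C(1)$ and $\omega_C$.

The second part concerns special curves. On a chain of rational normal curves, a section of the twisted normal bundle is determined by its restriction to the first component, even if many extra poles are allowed. The resulting bound on the number of sections does not depend on the length of the chain. We deduce that, on a smoothing of a long chain, attaching one more component creates no new sections. If that component is a suitably broken rational normal curve, it destroys at least one of the unexpected sections, so after a bounded number of steps none is left.

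\vskip 6pt
\noindent{\bf Interpolation for the twisted normal bundle.}
\vskip 4pt

\noindent A vector bundle $E$ on a curve \emph{satisfies interpolation} if $H^1(E)=0$ and, for a general effective divisor $D$ of any degree, one of $H^0(E(-D))$ and $H^1(E(-D))$ vanishes. For $N_C$ this property was settled by Larson and Vogt \cite{LV2}. For $N_C(-1)$ it means that $C$ can be passed through $d$ general points of a hyperplane together with the expected number of general points of $\PP^r$.

\begin{thm}\label{thm:int}
For a general Brill--Noether curve $C\subseteq\PP^r$ with $r\geq 5$, the bundle $N_C(-1)$ satisfies interpolation if and only if $2d\geq (r-3)g+4$, with finitely many exceptions $(d,g,r)$. There are no exceptions with $r\geq 13$, and none with $r\geq 6$ and $g\geq 8$.
\end{thm}

\noindent{\bf Gaussian maps and extendability.}
\vskip 4pt

\noindent Let $(L,V)$ be the linear series embedding a curve $C$ of genus $g\geq 1$, and let $P^1(L)$ be the bundle of principal parts. The map
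\[
\mu\colon V\otimes H^0(\omega_C)\longrightarrow H^0\bigl(P^1(L)\otimes \omega_C\bigr)
\]
combines multiplication with the Gaussian map of $V$ and $\omega_C$. Its kernel is dual to $H^1(N_C(-1))$, and the dimension of its target exceeds that of its source by $\epsilon$. A theorem of Zak and L'vovsky \cite{Lv} says that if $h^0(N_C(-1))=r+1$, then $C$ is not a hyperplane section of a surface other than a cone. Hence Theorem \ref{thm:main} has the following consequence.

\begin{cor}
Outside the exceptions of Theorem \ref{thm:main}, the map $\mu$ has maximal rank. If moreover $2d\leq (r-3)g+4$, then $C$ is not a hyperplane section of any surface other than a cone.
\end{cor}

\section{Twisted normal bundles and their modifications}

We set $V:=H^0(\PP^r,\OO(1))$, assume $r\geq 5$, and use the same letter for a point of $\PP^r$ and for a vector in $V^\vee$ representing it. All our curves are unramified maps $f\colon X\to \PP^r$ from connected nodal curves. We write $L:=f^*\OO(1)$ and $\N_X:=N_f\otimes L^{\vee}$. If $x$ is a smooth point and $T_x\subseteq V^\vee$ is the two-dimensional subspace corresponding to the tangent line, the fibre of $\N_X$ at $x$ is $V^\vee/T_x$. We call the sections of $\N_X$ coming from $V^\vee$ \emph{constant}, and say that a nondegenerate curve $X$ is \emph{tight} if $\N_X$ has no other sections.

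We use two standard facts. First, a general tangent or secant line of a nondegenerate irreducible curve misses any given linear space of codimension at least two. Second, a nondegenerate map with $H^1(f^*T_{\PP^r})=0$ is a smoothable BN curve, and a general BN curve has this vanishing. The vanishing persists after attaching a line at one or two points, or a rational normal curve at $r+2$ points; see \cite[Lemma 4.3]{FL} for the latter.

\subsection{The dual description}
Let $C\subseteq\PP^r$ be smooth, irreducible and nondegenerate. For a line bundle $A$ on $C$, we put
\[
Z(A):=H^0(\N_C^\vee\otimes A)=\Bigl\{\sum v_i\otimes a_i\in V\otimes H^0(A) \ :\ \sum a_iv_i=0,\ \ \sum a_i\,dv_i=0\Bigr\}.
\]
Thus $H^1(\N_C(-D))$ is dual to $Z(\omega_C(D))$. For $z\in Z(A)$ and $q\in V^\vee$, we write $z(q)\in H^0(A)$ for the contraction.

\begin{lm}\label{lm:rank}
A nonzero tensor $z\in Z(A)$ has rank at least three.
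\end{lm}
\begin{proof}
A tensor of rank one violates the first equation. For rank two, the two equations force the Wronskian of two independent sections $v_1,v_2$ to vanish.
\end{proof}

Given the first equation, the second is equivalent to $\sum v_i\,da_i=0$. Consequently, suppose that $V=H^0(L)$ and that $|A|$ defines an unramified map with twisted normal bundle $\N_A$. Then
\begin{equation}\label{eq:sym}
Z(A)=H^0(\N_A^\vee\otimes L).
\end{equation}
The sequences of principal parts give
\begin{equation}\label{eq:chi}
\chi(\N_A^\vee\otimes L)-\chi(\N_C^\vee\otimes A)=h^0(A)\chi(L)-h^0(L)\chi(A).
\end{equation}

\subsection{Elementary modifications}
For a smooth point $x\in X$ and $q\notin T_x$, let $\N_X[x\to q]$ be the bundle of rational sections of $\N_X$ with at most a simple pole at $x$, in the direction of $q$. If $Y$ is a smooth component of $X$, then $\N_X|_Y$ is obtained from $\N_Y$ by making such a modification at each node, towards the tangent line of the other branch \cite[Corollary 3.2]{HH}. Since the twisted normal bundle of a line is trivial, we obtain:

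\begin{lm}\label{lm:line}
Let $\ell$ be a line in $X$. Suppose that the tangent directions of the branches meeting $\ell$ are linearly independent modulo $\ell$. Then $\N_X|_\ell$ is a sum of copies of $\OO$ and $\OO(1)$. In particular, it has no nonzero section vanishing at two points.
\end{lm}

To a pair $(x,q)$ on a smooth curve $C$ we attach the functional $z\mapsto z(q)(x)$ on $Z(\omega_C(E))$, where $E$ is a divisor. By Serre duality, for distinct points $x_i$,
\begin{equation}\label{eq:rel}
h^0\bigl(\N_C[x_1\to q_1]\cdots[x_n\to q_n](-E)\bigr)-h^0\bigl(\N_C(-E)\bigr)
\end{equation}
is the dimension of the space of linear relations among the $n$ functionals. We call the modifications \emph{independent} if there are no relations, with $E=0$ unless stated otherwise.

An important case is when $\omega_C(E)\cong L$ and $V=H^0(L)$. Then $Z(L)$ is a space of bilinear forms $\varphi$ on $V^\vee$, and the functional of $(x,q)$ is $\varphi(q,x)$. The space splits as $Z^+\oplus Z^-$ into symmetric and skew forms, and $Z^+$ is the space of quadrics containing $C$. A secant line $\langle x,x'\rangle$ gives the two functionals $\varphi(x,x')$ and $\varphi(x',x)$. Restricting a relation first to $Z^+$ and then to $Z^-$ proves the following.

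\begin{lm}\label{lm:pm}
In this situation, consider the modifications along secant lines $\langle x_i,x_i'\rangle$, together with some further modifications. They are independent provided that the functionals $\varphi(x_i,x'_i)$ are independent on $Z^-$, and that these functionals together with the further ones are independent on $Z^+$.
\end{lm}

Note that $k$ general secant lines impose independent conditions on any fixed subspace of $Z^{\pm}$ of dimension at least $k$, because a nonzero form does not vanish identically on $C\times C$.

\section{Raising the degree}

Let $D$ be a general effective divisor of degree $n$ on a general BN curve $C$. The constant sections vanishing on $D$ form a space of dimension $\tau_n$, where $\tau_0=r+1$, $\tau_1=2$, and $\tau_n=0$ for $n\geq 2$.

\begin{defi}
The triple $(d,g,r)$ is \emph{$n$-good} if $h^0(\N_C(-D))=\max\{\chi(\N_C(-D)),\tau_n\}$.
\end{defi}

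Thus $0$-good means \eqref{eq:exp}. If $C$ is tight, the triple is $n$-good for every $n$. The modification appearing in the next proof is the one that Atanasov, Larson and Yang \cite{ALY} associate with a $1$-secant line.

\begin{prop}\label{prop:raise}
On passing from $(d,g,r)$ to $(d+1,g,r)$, the number $h=h^1(\N_C(-D))$ is replaced by a number at most $\max\{h-2,0\}$. In particular, if $(d,g,r)$ is $n$-good, so is $(d+1,g,r)$.
\end{prop}
\begin{proof}
Choose general points $p\in C$ and $q\in\PP^r$. Let $\Delta$ be a disc with coordinate $t$, and blow up $C\times\Delta$ at $(p,0)$. Map the exceptional curve to the line $\langle p,q\rangle$, sending its point on the strict transform of $\{p\}\times \Delta$ to $q$. Since $H^1(T_{\PP^r})$ vanishes on the central fibre, this map extends to the family. We obtain BN curves $f_t\colon C\to \PP^r$ of degree $d+1$. In a local coordinate $u$ at $p$, they are given by vectors
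\[
F(u,t)=uf(u)+tG(u,t),\qquad G(0,0)=q.
\]

Put $Z:=Z(\omega_C(D))$, and let $Z_t\subseteq V\otimes H^0(\omega_C(D))$ be the corresponding space for $f_t$. An element $z_0$ of $\lim_{t\to 0}Z_t$ is the leading term of a series $z=z_0+tz_1+\cdots$ with $\langle z,F\rangle=\langle z,F_u\rangle=0$. Setting $t=0$ shows that $z_0\in Z$. Moreover,
\[
0=\langle z,F-uF_u\rangle=\bigl\langle z,\,-u^2f'+t(G-uG_u)\bigr\rangle .
\]
At $t=0$ we have $G-uG_u=q+O(u^2)$. The coefficient of $t$ in the last equation therefore shows that $z_0(q)$ vanishes to order two at $p$.

It remains to see that this imposes $\min\{h,2\}$ conditions on $Z$. If two linear maps $V^\vee\to H^0(\omega_C(D))$ take proportional values at every point, then they are proportional or have rank at most one. By Lemma \ref{lm:rank}, the sections $z(q)$ with $z\in Z$ therefore span a space of dimension at least $\min\{h,2\}$. Vanishing to order two at the general point $p$ imposes $\min\{h,2\}$ conditions on that space, as required.

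For the last assertion, note that the Euler characteristic increases by two. Hence either $h^1$ becomes zero or $h^0$ does not increase.
\end{proof}

\section{Nonspecial curves}\label{sec:nonspecial}

In this section we prove Theorem \ref{thm:main}(i). If $g\leq 2$, then $Z(\omega_C)=0$ by Lemma \ref{lm:rank}, and \eqref{eq:exp} follows. Assume $g\geq 3$, and let $N_\omega$ be the normal bundle of the canonical model of $C$.

Suppose first that $d=g+r$, so that $L$ is a general line bundle and $V=H^0(L)$. From \eqref{eq:sym}, \eqref{eq:chi} and Serre duality we obtain
\begin{equation}\label{eq:can}
h^1(\N_C)=h^1(N_\omega\otimes L^\vee)\qquad\text{and}\qquad h^0(\N_C)-(r+1)=h^0(N_\omega\otimes L^\vee).
\end{equation}
This is the link with canonical curves used by Stevens \cite{S}. By \cite[Theorem 1.4]{LV2}, the normal bundle of a general BN curve satisfies interpolation unless $(d,g,r)$ is $(5,2,3)$, $(6,4,3)$, $(6,2,4)$, $(7,2,5)$ or $(10,6,5)$. So for $g\neq 4,6$ one of the two numbers in \eqref{eq:can} vanishes; for $g=3$ this is clear, since $N_\omega$ is a line bundle. Proposition \ref{prop:raise} then gives \eqref{eq:exp} for all $d\geq g+r$.

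In the two remaining genera we write $Z:=H^0(N_\omega^\vee\otimes\omega_C\otimes L)$, $\xi:=L\otimes\omega_C^\vee$ and $c:=d-g-r$. Then $V\subseteq H^0(L)$ is a general subspace of codimension $c$, and $H^1(\N_C)$ is dual to $Z\cap \bigl(V\otimes H^0(\omega_C)\bigr)$.

\subsection{The case $g=4$}
Here $N_\omega=\omega_C^2\oplus\omega_C^3$, so $H^0(N_\omega\otimes L^\vee)=0$ for $d\geq 15$. This settles the cases with $c=0$ and $d\geq 15$. By Proposition \ref{prop:raise}, it remains to treat $d\leq 15$.

In this range $Z=H^0(\xi)$ has dimension $d-9$. The tensor corresponding to $\sigma\in H^0(\xi)$ is $\sigma$ times the polar form of the smooth quadric containing the canonical curve. It lies in $V\otimes H^0(\omega_C)$ exactly when $\sigma\cdot H^0(\omega_C)\subseteq V$. The expected value of $h^1(\N_C)$ is $\max\{4r-8-2d,0\}$.

If $c=0$, then $h^1(\N_C)=d-9$. This is the expected value only for $d=9$ and $d=15$.

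If $c=1$, write $V=\ker\lambda$. The pairing $(\sigma,\eta)\mapsto\lambda(\sigma\eta)$ on $H^0(\xi)\times H^0(\omega_C)$ has maximal rank, as one sees by taking for $\lambda$ a sum of evaluations at general points. Thus $h^1(\N_C)=\max\{d-13,0\}$, which differs from the expected value only for $d=14$.

If $c\geq 2$, each $\sigma\neq0$ imposes $4c\geq 8$ conditions on $V$, while $\dim \PP Z\leq 5$. Hence $h^1(\N_C)=0$.

This gives the six exceptions of genus $4$.

\subsection{The case $g=6$}
The canonical curve is a quadric section of a smooth quintic del Pezzo surface $S$, and $S$ is a divisor of type $(1,2)$ in $\PP^1\times\PP^2\subseteq\PP^5$. The two projections induce a pencil $A$ of degree $4$ and a net $B$ of degree $6$ on $C$. Put $Q:=N_S^\vee(2)|_C$, and let $M_B$ be the kernel of $H^0(B)\otimes\OO_C\to B$. The conormal sequences read
\[
0\to Q\otimes\xi\to N_\omega^\vee\otimes\omega_C\otimes L\to\xi\to0
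\qquad\text{and}\qquad
0\to M_B^\vee\to Q\to A\to 0 .
\]
Farkas and Larson proved that every general twist of the kernel bundle of a general BN curve has $H^0=0$ or $H^1=0$ \cite[Proposition 4.4]{FL}. Since $M_B^\vee$ has slope $3$, it follows that $H^0(Q\otimes\xi)=0$ for $\deg\xi\leq 1$ and $H^1(Q\otimes\xi)=0$ for $\deg\xi\geq 2$.

Hence for $c=0$ the equality \eqref{eq:exp} holds when $d=11$ or $d\geq 15$. For $12\leq d\leq 15$ we have $Z=H^0(Q\otimes\xi)$, of dimension $3d-35$. So $(12,6,6)$, $(13,6,7)$ and $(14,6,8)$ have $h^1(\N_C)=1,4,7$ respectively, and all three are exceptions.

By Proposition \ref{prop:raise}, $h^1(\N_C)=0$ for $(13,6,6)$ and $(15,6,7)$. For $(14,6,7)$, the hyperplane $V$ imposes at most six conditions on the seven-dimensional space $Z$. Thus $h^1(\N_C)\geq 1$ although $\epsilon=0$, and this is an exception.

It remains to show that $(15,6,8)$ is $0$-good. Here $\dim Z=10$ and $\epsilon=-4$, so we need contraction with a general $\lambda\in H^0(L)^\vee$ to map $Z$ onto $H^0(\omega_C)$. Take for $\lambda$ the sum of the evaluations at two general points $x,y$. As $H^1(Q\otimes\xi(-x-y))=0$, the image of $Z$ is spanned by the hyperplanes containing the tangent plane of $S$ at $x$ and those containing the tangent plane at $y$. The secant variety of $S$ is $\PP^5$, so these planes are disjoint by Terracini's lemma. The image is therefore all of $H^0(\omega_C)$.

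Proposition \ref{prop:raise} covers all remaining degrees. This proves Theorem \ref{thm:main}(i). \qed

\section{Rational normal curves}

\subsection{Broken rational normal curves}
Let $x_1,\ldots,x_{r+2}$ be points in linearly general position, scaled so that $\sum x_i=0$. The rational normal curves through them are the curves $t\mapsto\sum x_i/(t-b_i)$.

Put $k:=\lfloor (r+2)/2\rfloor\geq 3$ and $y_j:=x_{2j-1}+x_{2j}$ for $1\leq j\leq k$. Let both $b_{2j-1}$ and $b_{2j}$ tend to $\beta_j$. The limit is the union of the lines $\ell_j:=\langle x_{2j-1},x_{2j}\rangle$ and the \emph{spine}
\[
t\longmapsto \sum_{j=1}^k\frac{y_j}{t-\beta_j}\ +\ \frac{x_{r+2}}{t-b_{r+2}},
\]
where the last term is present only when $r$ is odd. We call this limit a \emph{broken} rational normal curve. Related degenerations into secant lines are used in \cite{LV2} and \cite{CLV}. We record three properties, all immediate from the formula.
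\begin{enumerate}
\item[(a)] The spine is a rational normal curve in $P:=\langle y_1,\ldots,y_k\rangle$. The directions of the lines $\ell_j$ form a basis of $V^\vee/P$.
\item[(b)] As the parameters vary, the tangent line of the spine at $y_j$, or at $x_{r+2}$ when $r$ is odd, is a general line of $P$ through that point.
\item[(c)] If a point $x_i\notin\ell_j$ moves along a nondegenerate curve, then $y_j$ moves along $\ell_j$.
\end{enumerate}

\subsection{Propagation along a chain}
We recall that $\N_R\cong\OO_{\PP^1}(2)^{r-1}$ for a rational normal curve $R\subseteq\PP^r$.

\begin{prop}\label{prop:chain}
Let $R^-$ and $R^+$ be general rational normal curves meeting a rational normal curve $R$ in sets $\Gamma^-$ and $\Gamma^+$ of $r+2$ points. Let $\N'$ be the modification of $\N_R$ along $\Gamma^-\cup\Gamma^+$ towards $R^-$ and $R^+$. Then $H^0(\N'(-\Gamma^-))=0$.

Moreover, there is a nonzero $z\in Z(\omega_R(\Gamma^-))$ such that the vanishing persists after one further modification at any pair $(x,q)$ with $z(q)(x)\neq 0$.
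\end{prop}
\begin{proof}
We have $H^0(\N_R(-\Gamma^-))=0$ and $\omega_R(\Gamma^-)\cong L$. By \eqref{eq:rel}, we must show that $2r+4$ functionals on $Z(L)$ are independent. The second assertion will follow, because $\dim Z(L)=(r-1)^2>2r+4$.

If $f(t)$ parametrizes $R$, the elements of $Z(L)$ are the forms
\[
\varphi(f(t),f(u))=(t-u)^2\,Q(t,u),
\]
where $Q$ has bidegree $(r-2,r-2)$. Hence $\dim Z^+=\binom r2$ and $\dim Z^-=\binom{r-1}2$.

By semicontinuity, we may take $R^-$ and $R^+$ to be broken. They then contain $2k$ general secant lines of $R$, and $2k\leq\binom{r-1}{2}$ since $r\geq 5$. If $r$ is even, Lemma \ref{lm:pm} concludes the proof.

Let $r$ be odd. Each spine contributes one further functional, and we must check independence on $Z^+$. Consider one broken curve. Fix its lines $\ell_j$ by fixing $x_i=f(a_i)$ for $i\leq r+1$, and let $x_{r+2}=f(t)$ vary. Then $y_j=y_j(t)$ is the component of $f(t)$ in $\ell_j$. By (b), the functional of the spine vanishes on $\varphi$ for all choices only if $\varphi$ lies in
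\[
\Sigma:=\bigl\{\varphi\in Z^+:\ \varphi(y_j(t),f(t))=0\ \text{ for all } j \text{ and } t\bigr\}.
\]

\emph{Claim:} $\Sigma$ has codimension at least $2r-3$ in $Z^+$.

By Lagrange interpolation, $y_1(t)$ is proportional to $\gamma_1f(a_1)/(t-a_1)+\gamma_2f(a_2)/(t-a_2)$ for nonzero constants $\gamma_1,\gamma_2$. The condition for $j=1$ thus says that
\[
Q(t,a_1)=\gamma_2(t-a_2)\,p(t),\qquad Q(t,a_2)=-\gamma_1(t-a_1)\,p(t),
\]
for a polynomial $p$ of degree at most $r-3$. In the same way, the condition for $j=2$ expresses $Q(t,a_3)$ and $Q(t,a_4)$ through a polynomial $\tilde p$. The symmetry of $Q$ determines $\tilde p(a_1)$, $\tilde p(a_2)$ and $p(a_4)$ in terms of $p(a_3)$. So the quadruples $\bigl(Q(t,a_i)\bigr)_{i\leq 4}$ coming from $\Sigma$ form a space of dimension at most $2(r-2)-3$. Those coming from all of $Z^+$ form a space of dimension $4(r-1)-6$. The difference is $2r-3$, which proves the claim.

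Let $\Sigma^-$ and $\Sigma^+$ be these spaces for $R^-$ and $R^+$. The lines of $R^-$ impose $k<2r-3$ conditions on $Z^+$, so its spine imposes one more. The lines of $R^+$ impose $k$ further conditions. This leaves a subspace $W\subseteq Z^+$ of codimension $r+2$, which is nonzero.

If the last functional vanished on $W$, then $W\subseteq\Sigma^+$. Since $r+2\leq 2r-3$, this forces $W=\Sigma^+$. But $\Sigma^+$ does not depend on $R^-$, whereas the quadrics in $W$ contain a general secant line of $R$ belonging to $R^-$. Hence $\Sigma^+=0$, a contradiction.
\end{proof}

\subsection{Removing nonconstant sections}

\begin{lm}\label{lm:const}
Let $C\subseteq\PP^r$ be smooth, irreducible and nondegenerate, and let $v\in H^0(\N_C)$. If $v(x)\equiv v(y)$ modulo $T_x+T_y$ for general $x,y\in C$, then $v$ is constant.
\end{lm}
\begin{proof}
Fix general points $y,y'$. By assumption, a single vector $c\in V^\vee$ lifts both $v(y)$ and $v(y')$. For general $x$, the spaces $T_x,T_y,T_{y'}$ are independent, since $r\geq5$. Therefore
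\[
v(x)-c\in (T_x+T_y)\cap(T_x+T_{y'})=T_x.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:kill}
Let $C$ be as above, and let $R$ be a general broken rational normal curve through $r+2$ general points of $C$. Suppose that the $r+2$ modifications of $\N_C$ towards $R$ are independent. Then
\[
h^0(\N_{C\cup R})\leq\max\{r+1,\ h^0(\N_C)-1\}.
\]
\end{prop}
\begin{proof}
Put $X:=C\cup R$. By hypothesis, $H^0(\N_X|_C)=H^0(\N_C)$. We first show that restriction $H^0(\N_X)\to H^0(\N_C)$ is injective.

The line $\ell_2$ is disjoint from $T_{x_1}+T_{x_2}$. By (b), the tangent direction $w$ of the spine at $y_1$ therefore does not lie in $T_{x_1}+T_{x_2}$. Thus Lemma \ref{lm:line} applies to $\ell_1$, and likewise to every $\ell_j$. A section vanishing on $C$ consequently vanishes on all the lines.

On the spine, (a) shows that the modifications at $y_1,\ldots,y_k$ produce an extension of $\OO(1)^k$ by a sum of copies of $\OO(2)$. If $r$ is odd, our section vanishes at $x_{r+2}$ as a section of $\N_X$, so it has no pole there. As it vanishes at the $k\geq 3$ points $y_j$, it is zero. This proves injectivity.

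Now fix a nonconstant $v\in H^0(\N_C)$. We must show that $v$ does not extend to $X$ when $R$ is general. By Lemma \ref{lm:const}, the class $u$ of $v(x_1)-v(x_2)$ in $V^\vee/(T_{x_1}+T_{x_2})$ is nonzero.

Suppose that $v$ extends. Its restriction to $\ell_1$ has poles only in directions contained in $T_{x_1}+T_{x_2}+\langle w\rangle$, so it is constant modulo that space. Since $v$ has no poles on $C$, the values on the two branches at $x_1$ and at $x_2$ agree modulo the same space. Hence $u$ is a multiple of the class of $w$.

If this happened for general $R$, then by (b) the image of $P$ in $V^\vee/(T_{x_1}+T_{x_2})$ would be $\langle u\rangle$. In particular, $y_2$ would map into $\langle u\rangle$. Now let $x_5$ move, keeping $x_1,\ldots,x_4$ fixed. By (c), all of $\ell_2$ maps into $\langle u\rangle$. This is impossible, because $\ell_2$ is disjoint from $T_{x_1}+T_{x_2}$.
\end{proof}

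\section{Special curves and the proof of the main results}

Write $g=(r+1)s+\rho$ with $0\leq\rho\leq r$. The least degree of a BN curve of genus $g$ in $\PP^r$ is $r(s+1)+\rho$. We denote by $C(s,\rho)$ a general BN curve of this degree and genus. Attaching a rational normal curve at $r+2$ points raises $s$ by one, and attaching a secant line raises $\rho$ by one.

\begin{prop}\label{prop:long}
If $r\geq 5$ and $s\geq 7r^2$, then $C(s,\rho)$ is tight.
\end{prop}
\begin{proof}
Assume for the moment only that $s\geq 2r(3r-1)$, and let $C=C(s,0)$. By a \emph{package} we mean either a broken rational normal curve attached at $r+2$ points, or a set of $r$ secant lines. A package involves at most $2r$ modifications.

\emph{Claim:} We have $h^0(\N_C)\leq 4r-1$, and the modifications of $\N_C$ towards a general package of either kind are independent.

Degenerate $C$ to a general chain $X=R_0\c\cup\cdots\cup R_s$ of rational normal curves, in which consecutive curves meet at $r+2$ points. Take $3r-1$ general packages of the given kind. Place their points of attachment on distinct components $R_i$ with $i\geq 1$, and let $\N'$ be the resulting modification of $\N_X$.

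As a package varies, its direction at a given general point of attachment spans $V^\vee$ modulo that point. For a secant line this holds because the other end moves on a nondegenerate curve. For a spine it follows from (b) and (c). Hence Proposition \ref{prop:chain}, including its last assertion, applies to each $R_i$ with $i\geq 1$.

It follows that a section of $\N'$ vanishing on $R_{i-1}$ vanishes on $R_i$. Therefore
\[
h^0(\N')\leq h^0(\N_X|_{R_0})\leq 3(r-1)+(r+2)=4r-1 .
\]
The same bound holds on $C$ by semicontinuity. Since $h^0(\N_C)\geq r+1$, formula \eqref{eq:rel} shows that there are at most $3r-2$ independent relations among all the functionals. So at least one of the $3r-1$ packages supports no relation. Independence being an open condition, the claim follows.

A broken rational normal curve is a limit of smooth ones through the same points, so attaching it to $C(s,0)$ gives a limit of curves $C(s+1,0)$. By the claim and Proposition \ref{prop:kill}, each increase of $s$ lowers $h^0(\N_C)$ until it reaches $r+1$, where it remains. This takes at most $3r-2$ steps. Since $(2r+1)(3r-1)\leq 7r^2$, the curve $C(s,0)$ is tight for $s\geq 7r^2$.

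Finally, attach $\rho\leq r$ general secant lines to such a curve. The modifications are independent, so every section of the twisted normal bundle of the union is constant on $C(s,0)$. After subtracting that constant, it vanishes on the lines by Lemma \ref{lm:line}. Hence $C(s,\rho)$ is tight.
\end{proof}

For large $r$ one can start the chain at a canonical curve. The next statement overlaps with the results of Lopez \cite{Lo}; we include the short proof.

\begin{prop}\label{prop:large}
If $r\geq 13$ and $s\geq 1$, then $C(s,\rho)$ is tight.
\end{prop}
\begin{proof}
Let $C\subseteq\PP^r$ be a general canonical curve. By \cite{CHM}, its Wahl map $\bigwedge^2H^0(\omega_C)\to H^0(\omega_C^3)$ is surjective. The kernel of this map is $Z^-$. Hence
\[
\dim Z^-=\frac{r(r-9)}{2},\qquad \dim Z^+=\binom{r-1}{2},
\]
and Riemann--Roch shows that $C$ is tight.

Attach to $C$ a set of $\rho$ general secant lines and a general chain $R_1\cup\cdots\cup R_{s-1}$, with $R_1$ meeting $C$ at $r+2$ points. We claim that the resulting modifications of $\N_C$ are independent.

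To check this, we may break $R_1$. There are then at most $r+k$ general secant lines, and for odd $r$ one further modification at a point $x$. As $C$ is cut out by quadrics, this last functional is nonzero on $Z^+$. It vanishes on the quadrics singular at $x$, which form a space of dimension $(r-1)(r-4)/2$. For $r\geq 13$, both this number and $\dim Z^-$ are at least $r+k$. So Lemma \ref{lm:pm} proves the claim.

After subtracting a constant, any section of the twisted normal bundle of the union thus vanishes on $C$. It vanishes on the lines by Lemma \ref{lm:line}, and successively on each $R_i$ by Proposition \ref{prop:chain}. For $R_1$, that proposition applies by semicontinuity: degenerate $C$ to a union of two rational normal curves, one of which contains $C\cap R_1$.
\end{proof}

\subsection{The proof of Theorems \ref{thm:main} and \ref{thm:section}}
Propositions \ref{prop:long} and \ref{prop:large}, combined with Proposition \ref{prop:raise}, give the following statement:
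\begin{equation}\label{eq:good}
(d,g,r)\text{ is $n$-good for all $n$, if } g\geq 7r^2(r+1),\ \text{ or if } r\geq 13 \text{ and } g\geq r+1.
\end{equation}
A special BN curve has $g\geq r+1$, so Theorem \ref{thm:main}(ii) follows. Part (i) was proved in Section \ref{sec:nonspecial}.

Let $\Gamma$ be a general hyperplane section of $C$. It is a general set of points exactly when the differential $H^0(N_C)\to N_C|_\Gamma$ is surjective. Since $H^1(N_C)=0$, this is equivalent to $H^1(\N_C)=0$, that is, to $\epsilon\geq 0$ together with \eqref{eq:exp}. For a special BN curve with $r\geq 6$, we have
\[
\epsilon\leq 2r-6-(r-5)g\leq 2r-6-(r-5)(r+1)<0 .
\]
So for $r\geq 6$ only the exceptions in Theorem \ref{thm:main}(i) with $\epsilon\geq 0$ matter. These are the six triples listed in Theorem \ref{thm:section}. For $r=5$, the inequality $\epsilon\geq0$ reads $d\geq g+2$, and there are no nonspecial exceptions. \qed

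\subsection{The proof of Theorem \ref{thm:int}}
If $\epsilon<0$, then $H^1(\N_C)\neq0$ and interpolation fails. If $\epsilon\geq 0$, interpolation is equivalent to being $n$-good for all $n$.

Suppose that $r\geq 6$ and $g\geq 8$, or that $r\geq 13$ and $g\geq 3$. For $d=g+r$ we have $\epsilon=2r-4-(r-5)g\leq 0$, so the curve is tight by Theorem \ref{thm:main}(i). Proposition \ref{prop:raise} then covers all nonspecial curves of genus $g$, while the special ones have $\epsilon<0$.

Next suppose that $g\leq 2$ and $r\geq 9$. By Proposition \ref{prop:raise} we may assume $d=g+r$. For $n\leq 3-g$ we have $h^0(\omega_C(D))\leq 2$, so $H^1(\N_C(-D))=0$ by Lemma \ref{lm:rank}. For $n=4-g$, the line bundle $A:=\omega_C(D)$ defines an unramified map to $\PP^2$, and $\N_A$ is a line bundle of degree $4g+2$. By \eqref{eq:sym} and \eqref{eq:chi},
\[
h^0(\N_C(-D))=h^1(\N_A^\vee\otimes L).
\]
The right hand side vanishes, because $L$ is general and $r\geq 4g+1$. The vanishing of $H^0(\N_C(-D))$ for larger $n$ follows.

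In view of \eqref{eq:good}, only finitely many pairs $(g,r)$ remain, all with $r\leq 12$. Fix one of them. For the curve of least degree, $H^0(\N_C(-D))=0$ once $n\geq n_0$. By Proposition \ref{prop:raise}, $(d,g,r)$ is then $n$-good for all $d$ and all $n\geq n_0$. The same proposition shows that $H^1(\N_C(-D))=0$ for each $n<n_0$ when $d$ is large. Hence only finitely many degrees are exceptional. \qed

\end{document}
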